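\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gl}{\mathrm{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nit}[1]{\textbf{\emph{#1}}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\title{Roots of the full twist and their fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessis and Garnier proved that Springer's theory of regular elements lifts to the braid group of every complex reflection group, with roots of the full twist in the role of regular elements. We give a short proof of this theorem. Each root determines a transformation of finite order of the universal cover of the hyperplane complement, and the theorem follows once its fixed set is known to be contractible. We prove this by Smith theory, together with an averaging argument for real groups and elementary fibrations for the others. Divided Garside categories and computations in presentations are no longer needed. As by-products, we reprove the $K(\pi,1)$ property for $G_{31}$ and we treat twisted Coxeter groups.
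\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Reflection groups and their braid groups}
Our reference for reflection groups is \cite{LT}. Let $V$ be a complex vector space of finite dimension and let $W\leqslant \Gl(V)$ be a \nit{complex reflection group}, that is, a finite group generated by elements whose fixed spaces are hyperplanes. The complement $X$ of these reflecting hyperplanes carries a free action of $W$. The \nit{braid group} is $B=B(W):=\pi_1(X/W)$, and it comes with a surjection $\pi:B\to W$ with kernel $P:=\pi_1(X)$. The \nit{full twist} $z_P\in P$ is the class of the loop $t\mapsto e^{2i\pi t}x_0$ at the basepoint $x_0$. It is central in $B$.

By the classification of Shephard and Todd, an irreducible $W$ is either a group $G(m,e,n)$, with $e$ dividing $m$, or one of the groups $G_4,\ldots,G_{37}$. It is \nit{well-generated} if $\dim V$ reflections suffice to generate it. We call $W$ \nit{real} if it is the complexification of a reflection group of a real vector space $V_\R$.

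\subsection{Regular elements and roots of the full twist}
For a positive integer $d$, put $\zeta_d:=e^{2i\pi/d}$.

\begin{definition}
For $g\in W$, let $V_g:=\ker(g-\zeta_d)$ and $X_g:=X\cap V_g$. The element $g$ is \nit{$\zeta_d$-regular} if $X_g\neq\varnothing$. The integer $d$ is \nit{regular} if such an element exists.
\end{definition}

Springer showed that the $\zeta_d$-regular elements are conjugate and that their centralizers are reflection groups. Brou\'e and Michel \cite{BM} proposed that $d$-th roots of $z_P$ should behave in the same way in $B$, and first cases were checked in \cite{BDM}. The general statement is the following.

\begin{theo}[{\cite[Theorem 1.2]{Gar}}]\label{main}
For every complex reflection group $W$ and every integer $d\geqslant 1$, the following hold.
\begin{enumerate}[\quad (A)]
\item The full twist has a $d$-th root in $B$ if and only if $d$ is regular.
\item In that case its $d$-th roots make up one conjugacy class of $B$, and their images in $W$ are $\zeta_d$-regular.
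\item Let $\rho$ be such a root, $g:=\pi(\rho)$ and $G:=C_W(g)$. For a suitable path between the basepoints, the map $X_g/G\to X/W$ induces an isomorphism $B(G)\simeq C_B(\rho)$ compatible with the projections to $G$.
\end{enumerate}
\end{theo}

The existing proof has two parts. Bessis \cite[Theorem 12.4]{Bes} treats the well-generated groups. After proving that $X$ is aspherical, he builds a geometric model of the divided categories of the dual braid monoid and applies his theory of periodic elements in Garside categories (\cite[Sections 11, 12 and Appendix B]{Bes}, \cite{Bes2}). Garnier \cite{Gar} deduces the other cases by separate arguments for the infinite series, for regular centralizers and for isodiscriminantal groups, and by computations for $G_{12}$ and $G_{13}$.

We use neither Bessis's theory of periodic elements nor Garnier's arguments. Let $Y$ be the universal cover of $X$, on which $B$ acts, and let $(\tau_t)_{t\in\R}$ be the flow on $Y$ that lifts $x\mapsto e^{2i\pi t}x$. We derive $(A)$, $(B)$ and $(C)$ from a single statement.

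\begin{theo}\label{fix}
For every $d$-th root $\rho$ of $z_P$, the set $Y_\rho:=\{y\in Y\mid \rho y=\tau_{1/d}\,y\}$ is contractible. In particular it is not empty.
\end{theo}

Section \ref{sec:prel} states the results that we quote, and Section \ref{sec:red} deduces Theorem \ref{main} from Theorem \ref{fix} by covering space theory. The set $Y_\rho$ is the fixed set of a transformation of finite order. By induction on $d$, Smith theory shows that it has the mod $p$ homology of a point for some prime $p$ (Section \ref{sec:end}). Two arguments turn this into contractibility. When $W$ is real, an explicit integral defines a map $Y\to X_g$ through which the covering $Y_\rho\to X_g$ factors up to homotopy (Section \ref{sec:real}). When $W$ is irreducible and not real, either $X_g=X$ or $X_g$ is aspherical with poly-free fundamental group (Section \ref{sec:nonreal}). Section \ref{sec:tw} contains the application to twisted Coxeter groups.

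The one deep result on complex braid groups that we quote is the asphericity of $X$ for well-generated groups. It is proved in the first ten sections of \cite{Bes}, before roots of $z_P$ are studied, and it was known earlier for all but five of these groups. Our proof is not case-free, since Sections \ref{sec:nonreal} and \ref{sec:end} use the classification.

Several ideas are borrowed. The relation between roots of $z_P$ and the circle action on $X/W$ underlies \cite{BDM} and \cite{Bes2}. For real groups, Heng, Licata and Yacobi \cite{HLY} characterize periodic braids by a fixed point property on a space of stability conditions. Applying Smith theory on the universal cover of an aspherical manifold is classical \cite{CR}, and it was recently used in \cite{CHQY} to disprove asphericity. In Section \ref{sec:real}, the sheets come from Deligne \cite{Del}, and reading a positive braid along a rotation comes from \cite{BM}. Our galleries are a continuous version of Bessis's divided categories. We compare them as in Haettel's construction of injective metrics on lattices \cite{Hae}, which belongs to the line of work begun by Bestvina \cite{Bev}. The sign argument in Lemma \ref{fourier} is that of the Sturm--Hurwitz theorem. To our knowledge, the map $Y\to X_g$ and the resulting proof are new.

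\section{Preliminary results}\label{sec:prel}

\subsection{Three known theorems}

\begin{theo}[{\cite[Theorem 4.2]{Spr}, \cite{DL}, \cite{Leh}; see \cite[Chapter 11]{LT}}]\label{springer}
The $\zeta_d$-regular elements of $W$ are conjugate. If $g$ is one of them, then $G:=C_W(g)$ acts faithfully on $V_g$ as a reflection group. Its degrees are the degrees of $W$ divisible by $d$, and the complement of its reflecting hyperplanes is $X_g$.
\end{theo}

In particular $B(G)=\pi_1(X_g/G)$, and $\dim V_g$ is the number of degrees divisible by $d$.

\begin{theo}[{\cite{Del}, \cite[Theorem 0.2]{Bes}}]\label{kpi}
If $W$ is real, or irreducible and well-generated, then $Y$ is contractible.
\end{theo}

A space is \nit{$\F_p$-acyclic} if it has the same homology as a point with coefficients in $\F_p$. Such a space is nonempty and connected, and its fundamental group does not map onto $\Z/p\Z$.

\begin{theo}[{Smith; see \cite[Chapter III]{Bre}}]\label{smith}
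Let $p$ be a prime and let $\sigma$ be a diffeomorphism of an $\F_p$-acyclic finite-dimensional manifold, with $\sigma^p=1$. Then the fixed set of $\sigma$ is an $\F_p$-acyclic submanifold.
\end{theo}

\subsection{The action on the universal cover}
Let $q:Y\to X$ be the covering map. After choosing a point of $Y$ above $x_0$, we identify $B$ with the deck group of $Y\to X/W$. Thus $B$ is the group of homeomorphisms $b$ of $Y$ that lift an element of $W$, and that element is $\pi(b)$. The action of $B$ is free and properly discontinuous. By uniqueness of path lifting it commutes with the flow $\tau_t$, and $\tau_1=z_P$.

If $\rho^d=z_P$, it follows that the diffeomorphism
\[\sigma:=\rho^{-1}\tau_{1/d}\]
commutes with $\rho$ and with the flow, and that $\sigma^d=1$. Its fixed set is $Y_\rho$, which is therefore a closed submanifold of $Y$.

\section{Reduction to the fixed sets}\label{sec:red}

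\begin{lem}\label{cover}
For $g\in W$, the set $q^{-1}(X_g)$ is the disjoint union of the $Y_\rho$, where $\rho$ runs over the $d$-th roots of $z_P$ with $\pi(\rho)=g$. Each $Y_\rho$ is open and closed in $q^{-1}(X_g)$, so it is either empty or a covering space of $X_g$. Moreover $bY_\rho=Y_{b\rho b^{-1}}$ for $b\in B$.
\end{lem}
\begin{proof}
If $y\in Y_\rho$, then $\pi(\rho)q(y)=\zeta_dq(y)$. Conversely, if $q(y)\in X_g$, then $\tau_{1/d}\,y$ lies above $gq(y)$. Hence it equals $\rho y$ for a unique $\rho\in B$, and $\pi(\rho)=g$. This $\rho$ is a locally constant function of $y$, and $\rho^dy=\tau_1y$ gives $\rho^d=z_P$. A nonempty $Y_\rho$ covers all of $X_g$ because $X_g$, a complement of complex hyperplanes in $V_g$, is connected. The last assertion holds because $b$ commutes with the flow.
\end{proof}

\begin{prop}\label{reduction}
Theorem \ref{fix} implies Theorem \ref{main}.
\end{prop}
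\begin{proof}
$(A)$ If $X_g\neq\varnothing$, Lemma \ref{cover} provides a $d$-th root of $z_P$. If $\rho$ is a $d$-th root, then $Y_\rho\neq\varnothing$, so $\pi(\rho)$ is $\zeta_d$-regular.

$(B)$ Let $\rho,\rho'$ be two $d$-th roots. Their images are $\zeta_d$-regular, hence conjugate, so we may assume that both equal $g$. Choose $y\in Y_\rho$ and $y'\in Y_{\rho'}$ above the same point of $X_g$, and $b\in P$ with $y'=by$. Then $Y_{b\rho b^{-1}}$ meets $Y_{\rho'}$, so $\rho'=b\rho b^{-1}$.

$(C)$ As $Y_\rho$ is the universal cover of $X_g$, the choice of a point $y\in Y_\rho$ identifies $B(G)$ with the group of homeomorphisms of $Y_\rho$ that lift an element of $G$. Restriction to $Y_\rho$ is then a morphism $C_B(\rho)\to B(G)$ over $G$. It is injective because $B$ acts freely.

Let $\beta\in B(G)$ lift $h\in G$. Then $\beta y$ lies above $hq(y)$, so $\beta y=by$ for some $b\in B$ with $\pi(b)=h$. Since $bY_\rho$ meets $Y_\rho$, the element $b$ centralizes $\rho$. Its restriction and $\beta$ both lift $h$ and agree at $y$, so they are equal. Thus restriction is an isomorphism. If a loop in $X_g/G$ represents $\beta$, its lift from $y$ ends at $\beta y=by$. So the inverse isomorphism is the one induced by $X_g/G\to X/W$, with $y$ as basepoint.
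\end{proof}

With this basepoint, $\rho$ is the class of the path $t\mapsto e^{2i\pi t/d}q(y)$, $0\leqslant t\leqslant 1$. We thus obtain $(C)$ in the precise form of \cite[Proposition 2.3]{Gar}.

\section{Real groups}\label{sec:real}
In this section $W$ is real and $V=V_\R\oplus iV_\R$. Let $N$ be the number of reflecting hyperplanes and let $\Lambda$ be the set of linear forms, real on $V_\R$, whose kernel is one of them. Fix an open chamber $C\subset V_\R$ and a vector $v\in C$. We let $B$ act on $V$ through $\pi$.

\subsection{Sheets and the prefix order}
The tubes $wC+iV_\R$, for $w\in W$, are disjoint convex open subsets of $X$. Their preimage in $Y$ is therefore a disjoint union of \nit{sheets} $bU$, for $b\in B$, where $U$ is a fixed lift of $C+iV_\R$.

Let $s$ be a simple reflection, $F_s$ the corresponding open face of $C$, and $\alpha_s\in\Lambda$ a form that vanishes on $F_s$ and is positive on $C$. The set of $x\in V$ with $\Re x\in C\cup F_s\cup sC$ and $\Im\alpha_s(x)>0$ is a convex subset of $X$. Hence all paths that leave $U$ by crossing $F_s$ with $\Im\alpha_s>0$ enter the same sheet, which we call $\mathbf sU$.

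The elements $\mathbf s$ are the standard generators of the Artin group $B$ \cite{Bri}. Let $B^+$ be the monoid they generate, and write $a\preccurlyeq b$ when $a^{-1}b\in B^+$. We use the following classical facts \cite{BS,Del}.
\begin{enumerate}[\quad -]
\item There is a morphism $\ell:B\to\Z$ sending each $\mathbf s$ to $1$.
\item The relation $\preccurlyeq$ is a partial order, in which any two elements $a,b$ have a least upper bound $a\vee b$.
\item There is a unique $\Delta\in B^+$ with $\ell(\Delta)=N$ and $\Delta C=-C$, and $\Delta B^+=B^+\Delta$.
\end{enumerate}
Left multiplications, and right multiplication by $\Delta$, are thus automorphisms of the order.

Call a smooth path $\gamma$ in $Y$ \nit{positive} if $\arg\alpha(q\gamma(t))$ has positive derivative for all $\alpha\in\Lambda$. Flow lines are positive, and both $B$ and the flow preserve positivity.

\begin{lem}\label{positive}
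If a positive path goes from $aU$ to $bU$, then $a\preccurlyeq b$. Moreover $\tau_{1/2}(bU)=b\Delta U$.
\end{lem}
\begin{proof}
Translate the projection of the path by a small generic vector of $V_\R$. The path stays positive, its ends stay in the same sheets, and its real part now avoids all intersections of two reflecting hyperplanes. By positivity, $\Re\alpha$ vanishes only transversally, and it passes from positive to negative values exactly when $\Im\alpha>0$. So there are finitely many crossings, and each leads from a sheet $a'U$ to a sheet $a'\mathbf sU$. This gives $a\preccurlyeq b$.

The map $\tau_{1/2}$ lifts $-1$, so it permutes the sheets. For $y\in U$, the real part of the path $(\tau_ty)_{0\leqslant t\leqslant 1/2}$ goes from $C$ to $-C$ and crosses each hyperplane once. The same count gives $\tau_{1/2}U=\Delta U$, and $\tau_{1/2}$ commutes with $b$.
\end{proof}

\subsection{Galleries}
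A \nit{gallery} is a nondecreasing map $c:\R\to(B,\preccurlyeq)$ with $c(t+\frac12)=c(t)\Delta$ for all $t$. Since $\ell\circ c$ increases at each jump of $c$, a gallery has finitely many jumps in any bounded interval. Also, $t\mapsto c(t)v$ has period $1$.

For $y\in Y$, define $c_y(t)\in B$ by the condition that $\tau_{t+\eta}\,y\in c_y(t)U$ for all small $\eta>0$. By Lemma \ref{positive}, $c_y$ is a gallery. Clearly
\begin{equation}\label{equiv}
c_{by}(t)=b\,c_y(t),\qquad c_{\tau_uy}(t)=c_y(t+u).
\end{equation}

\begin{lem}\label{near}
Let $y\in Y$ and $\varepsilon>0$. For all $y'$ close enough to $y$ and all $t\in\R$, we have
\[c_y(t-\varepsilon)\preccurlyeq c_{y'}(t)\preccurlyeq c_y(t+\varepsilon).\]
\end{lem}
\begin{proof}
Join $y'$ to $y$ by the lift $(y_u)_{0\leqslant u\leqslant 1}$ of a short straight segment. If $y'$ is close enough to $y$, the paths $u\mapsto\tau_{\varepsilon(u-1)}y_{1-u}$ and $u\mapsto\tau_{\varepsilon u}y_u$ are positive. The first goes from $\tau_{-\varepsilon}y$ to $y'$, the second from $y'$ to $\tau_\varepsilon y$. Move them by $\tau_{t+\eta}$ and apply Lemma \ref{positive}.
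\end{proof}

We return from galleries to points of $X$ by taking a Fourier coefficient:
\[\Phi(c):=\int_0^1e^{-2i\pi t}\,c(t)v\;dt\ \in V.\]

\begin{lem}\label{fourier}
For every gallery $c$ we have $\Phi(c)\in X$. For every $y\in Y$, the segment from $q(y)$ to $\Phi(c_y)$ lies in $X$.
\end{lem}
\begin{proof}
Let $\alpha\in\Lambda$ and $f(t):=\alpha(c(t)v)\in\R\setminus\{0\}$. The numbers $f(t)$ and $f(t+\frac12)$ have opposite signs. For $0\leqslant t\leqslant\frac12$, the elements $c(0)^{-1}c(t)$ appear, in order, among the prefixes of one positive word for $\Delta$. This word describes a walk of $N$ steps through adjacent chambers from $c(0)C$ to $-c(0)C$. The walk must cross all $N$ hyperplanes, so it crosses each exactly once. Hence $f$ changes sign exactly once on $[0,\frac12]$.

It follows that, for some $a\in\C^*$, the function $f(t)$ has the sign of $\Re(ae^{2i\pi t})$ for almost all $t$. Then
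\[\Re\big(\overline a\,\alpha(\Phi(c))\big)=\int_0^1\Re(ae^{2i\pi t})\,f(t)\,dt>0,\]
so $\alpha(\Phi(c))\neq0$. If $c=c_y$, we can take $a=\alpha(q(y))$, by definition of $c_y$. Then $\alpha$ maps both ends of the segment into the half-plane $\Re(\overline az)>0$, so it does not vanish on the segment.
\end{proof}

\subsection{Averaging}

\begin{prop}\label{real}
If $W$ is real and $\rho^d=z_P$, then every connected component of $Y_\rho$ is contractible.
\end{prop}
\begin{proof}
Let $g:=\pi(\rho)$ and $\sigma:=\rho^{-1}\tau_{1/d}$. For $y\in Y$, take the least upper bound over the orbit of $y$ under $\sigma$:
\[m_y(t):=\bigvee_{k=0}^{d-1}c_{\sigma^ky}(t),\qquad\Psi(y):=\Phi(m_y).\]
The map $m_y$ is a gallery, so $\Psi(y)\in X$. From $m_{\sigma y}=m_y$, $\tau_{1/d}=\rho\sigma$ and \eqref{equiv}, we get $m_y(t+\frac1d)=\rho\,m_y(t)$. A change of variable in the integral gives $g\Psi(y)=\zeta_d\Psi(y)$. So $\Psi$ maps $Y$ to $X_g$.

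Let us check that $\Psi$ is continuous. By Lemma \ref{near} at the points $\sigma^ky$, we have $m_y(t-\varepsilon)\preccurlyeq m_{y'}(t)\preccurlyeq m_y(t+\varepsilon)$ for $y'$ close to $y$. Hence $m_{y'}(t)=m_y(t)$ unless $t$ is within $\varepsilon$ of a jump of $m_y$. As the integrand is bounded, $\Psi(y')-\Psi(y)=O(\varepsilon)$.

If $y\in Y_\rho$, then $m_y=c_y$. The segment from $q(y)$ to $\Psi(y)$ then lies in $X$ by Lemma \ref{fourier}, and it lies in $V_g$ since its ends do. So the covering $q:Y_\rho\to X_g$ is homotopic to the composite
\[Y_\rho\hookrightarrow Y\xrightarrow{\ \Psi\ }X_g,\]
which is null-homotopic by Theorem \ref{kpi}. A covering map is injective on $\pi_k$ for all $k\geqslant1$, so these homotopy groups vanish for every component of the manifold $Y_\rho$.
\end{proof}

\section{Non-real groups}\label{sec:nonreal}
A group is \nit{poly-free} if it has a finite subnormal series with free quotients. Subgroups of poly-free groups are poly-free, and a nontrivial poly-free group maps onto $\Z$. Consider the following property of a connected manifold:
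\begin{center}
$(*)$\quad it is aspherical and its fundamental group is poly-free.
\end{center}
Noncompact connected surfaces satisfy $(*)$. The property passes to connected covering spaces. By the homotopy exact sequence, it also passes from the base and the fibre of a bundle to its total space.

For instance, the complement of a nonempty finite union of linear hyperplanes in dimension $1$ or $2$ satisfies $(*)$. Indeed it is $\C^*$, or the product of $\C^*$ with the complement of a finite set in $\C$.

\begin{prop}\label{nonreal}
Let $W$ be irreducible and not real, and let $g$ be a $\zeta_d$-regular element with $V_g\neq V$. Then $X_g$ satisfies $(*)$.
\end{prop}
\begin{proof}
By the example above we may assume that $r:=\dim V_g\geqslant3$, so that $\dim V\geqslant4$.

\emph{The infinite series.} Let $W=G(m,e,n)$. Then $X\subset\C^n$ is defined by the conditions $x_i^m\neq x_j^m$ for $i\neq j$, together with $x_i\neq0$ if $e<m$. The matrix $g$ is monomial and its nonzero entries are $m$-th roots of unity. Each cycle of the underlying permutation contributes at most one dimension to $V_g$. Choosing one coordinate in each contributing cycle gives coordinates $u_1,\ldots,u_r$ on $V_g$.

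Along the $k$-th of these cycles, the $x_i^m$ take the values $u_k^m,\xi u_k^m,\xi^2u_k^m,\ldots$, where $\xi:=\zeta_d^m$. These values close up around the cycle and are distinct on $X_g$, so the length of the cycle is the order $l$ of $\xi$. Since $V_g\neq V$, either $l>1$ or some $x_i$ vanishes on $V_g$. In both cases $u_k=0$ would make two coordinates vanish, which is impossible in $X$. Therefore
\[X_g=\{u\in(\C^*)^r\mid u_j^{ml}\neq u_k^{ml}\text{ for }j\neq k\}.\]
This is a covering of the space of ordered configurations of $r$ points in $\C^*$, which is an iterated bundle of punctured planes \cite{FN}.

\emph{The exceptional groups.} Those that are not real and have rank at least $4$ are the following.
\[\begin{array}{c|ccccc}
W&G_{29}&G_{31}&G_{32}&G_{33}&G_{34}\\\hline
\text{Degrees}&4,8,12,20&8,12,20,24&12,18,24,30&4,6,10,12,18&6,12,18,24,30,42
\end{array}\]
The integer $d$ divides at least three degrees, but not all of them. This forces $W=G_{33}$ and $d\in\{3,6\}$, and then $G:=C_W(g)$ has degrees $6,12,18$. If $G$ were reducible, $X_g$ would be a product of complements of dimension at most $2$, and we would be done. Otherwise $G$ is $G(6,1,3)$ or $G_{26}$. Both have the discriminant of the Coxeter group of type $B_3$ \cite[Theorem 2.25]{OS}, so $X_g/G$ is the space of three-element subsets of $\C^*$.

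Translating such a subset so that its barycentre is $0$ fibres this space, with fibre a thrice punctured plane, over the space of cubics $T^3+aT+b$ with distinct roots. The discriminant fibres the latter over $\C^*$, with fibre a punctured torus. So $X_g/G$ satisfies $(*)$, and so does $X_g$.
\end{proof}

\section{End of the proof}\label{sec:end}
We now prove Theorem \ref{fix}. If $W$ is a product of irreducible groups $W_j$, then $Y$, $B$ and the flow decompose accordingly, and $Y_\rho$ is the product of the $Y_{\rho_j}$ with a linear subspace of $V^W$. So we may assume that $W$ is irreducible.

\subsection{Induction on $d$}
Suppose first that $Y$ is contractible. If $d=1$, then $Y_\rho=Y$. Otherwise let $p$ be a prime factor of $d$. The element $\rho^p$ is a $(d/p)$-th root of $z_P$, so $Y_{\rho^p}$ is a contractible manifold by induction. It is the fixed set of $\sigma^p$, where $\sigma=\rho^{-1}\tau_{1/d}$. Hence $\sigma$ acts on it with order dividing $p$ and with fixed set $Y_\rho$. By Theorem \ref{smith}, $Y_\rho$ is $\F_p$-acyclic. It is thus a nonempty connected covering of $X_g$, where $g:=\pi(\rho)$.
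\begin{enumerate}[\quad -]
\item If $W$ is real, $Y_\rho$ is contractible by Proposition \ref{real}.
\item If $V_g=V$, then $Y_\rho$ is open and closed in $Y$, so $Y_\rho=Y$.
\item Otherwise $Y_\rho$ satisfies $(*)$ by Proposition \ref{nonreal}. Its fundamental group is poly-free and does not map onto $\Z/p\Z$, so it is trivial. Being aspherical, $Y_\rho$ is contractible.
\end{enumerate}

\subsection{Groups that are not well-generated}
By Theorem \ref{kpi}, it remains to see that $Y$ is contractible when $W$ is not well-generated. The classification leaves three possibilities. If $W$ has rank $2$, then $X$ satisfies $(*)$. If $W=G(m,e,n)$ with $1<e<m$, then $W$ has the same hyperplanes as the well-generated group $G(m,1,n)$.

The last group is $G_{31}$. It is the centralizer of a $\zeta_4$-regular element $g$ of the real group of type $E_8$ (see \cite[Example 1.10]{Bes}), so its hyperplane complement is $X_g$. By Lemma \ref{cover} and the case of $E_8$, which is already settled, $X_g$ has a contractible covering space. This completes the proof of Theorem \ref{fix}, and hence of Theorem \ref{main}.\qed

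\section{A by-product for twisted Coxeter groups}\label{sec:tw}
Let $W$ be real, and let $\varphi\in\Gl(V_\R)$ be an element of finite order that normalizes $W$ and preserves $C$. We also write $\varphi$ for the lift to $Y$ that preserves $U$. This lift has the same order, commutes with the flow, and permutes the generators $\mathbf s$ by conjugation. We extend $\pi$ to $B\rtimes\langle\varphi\rangle$. A \nit{$d$-th $\varphi$-root} of $z_P$ is an element $\rho\in B\varphi$ with $\rho^d=z_P\varphi^d$. For the roots that arise in Deligne--Lusztig theory, the conjugacy and the description of the centralizer below are conjectures of Brou\'e, Digne and Michel. They are recalled in \cite[Section 1]{Ete}, together with Bessis's solution for $\varphi=1$.

\begin{prop}
Any two $d$-th $\varphi$-roots of $z_P$ are conjugate under $B$. If $\rho$ is such a root, then $g:=\pi(\rho)\in W\varphi$ is $\zeta_d$-regular and $C_B(\rho)\simeq B(C_W(g))$.
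\end{prop}
\begin{proof}
Consider any $\rho\in B\rtimes\langle\varphi\rangle$ and $u\in\R$ such that $\sigma:=\rho^{-1}\tau_u$ has finite order. We claim that its fixed set $Y^\sigma$ is contractible. As in Lemma \ref{cover}, $Y^\sigma$ is empty or covers $X\cap\ker(\pi(\rho)-e^{2i\pi u})$. Choose $v\in C$ fixed by $\varphi$. The group $B\rtimes\langle\varphi\rangle$ permutes the sheets, so it acts on $(B,\preccurlyeq)$ by automorphisms that commute with right multiplication by $\Delta$. The maps $y\mapsto c_y$ and $\Phi$ are equivariant for this action. The proof of Proposition \ref{real} therefore applies, with $u$ in place of $1/d$ and the least upper bound taken over the whole orbit under $\sigma$. It shows that the components of $Y^\sigma$ are contractible. The powers of $\sigma$ have the same form as $\sigma$, so Theorem \ref{smith} and induction on the order of $\sigma$ show that there is exactly one component. This proves the claim.

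For a $d$-th $\varphi$-root $\rho$ and $u=1/d$, we have $\sigma^d=\varphi^{-d}$, so $Y_\rho$ is contractible. The $\zeta_d$-regular elements $g$ of $W\varphi$ are conjugate under $W$, and $C_W(g)$ is a reflection group on $V_g$ with hyperplane complement $X_g$ (\cite[Theorem 6.4]{Spr}, \cite{LS}). The arguments for $(B)$ and $(C)$ in Proposition \ref{reduction} now apply unchanged.
\end{proof}

\end{document}
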